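\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}

\begin{document}

\title{A short proof of propagation of chaos for maxima of particle systems with mean-field drift interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

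\begin{abstract}
Kolliopoulos, Larsson, and Zhang proved that the normalized maximum of $N$ diffusions with mean-field drift interaction has the same limit law as that of $N$ independent McKean--Vlasov particles. We give a short proof of their theorem in its full generality. The Girsanov density is a product of one factor per particle. Subtracting from each factor the indicator that its particle exceeds the threshold gives a random variable whose mean is exactly the i.i.d.\ probability. This identity and two standard estimates replace the chaos expansion and the combinatorics of the original proof. The argument also gives an error bound of order $(\log N)/\sqrt N$, uniformly over all product events in path space.
\end{abstract}

\section{Introduction}

We revisit the problem of finding the limit in law, as $N\to\infty$, of
\begin{equation}\label{eq_max}
\max_{i\le N}\frac{X^{i,N}_T-b^N_T}{a^N_T},
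\end{equation}
where $a^N_T>0$ and $b^N_T$ are deterministic and the real-valued particles $X^{1,N},\ldots,X^{N,N}$ solve
\begin{equation}\label{eq_particles}
dX^{i,N}_t=A(t,X^{i,N}_{[0,t]})\Big(B\Big(t,X^{i,N}_{[0,t]},\int g(t,X^{i,N}_{[0,t]},\bm y)\,\mu^N_t(d\bm y)\Big)dt+dW^i_t\Big)+C(t,X^{i,N}_{[0,t]})\,dt.
\end{equation}
Here $\bm x_{[0,t]}$ is the restriction of a path $\bm x$ to $[0,t]$, $\mu^N_t$ is the empirical measure of the $N$ restricted paths, the $W^i$ are independent Brownian motions, and the initial positions are i.i.d.\ with law $\nu_0$. The corresponding McKean--Vlasov equation is
\begin{equation}\label{eq_MV}
\begin{aligned}
dX_t&=A(t,X_{[0,t]})\Big(B\Big(t,X_{[0,t]},\int g(t,X_{[0,t]},\bm y)\,\mu_t(d\bm y)\Big)dt+dW_t\Big)+C(t,X_{[0,t]})\,dt,\\
\mu_t&=\mathrm{Law}(X_{[0,t]}),\qquad X_0\sim\nu_0.
\end{aligned}
\end{equation}

Propagation of chaos in the usual sense \cite{Szn91} compares a fixed number of particles with independent copies of $X$. It does not determine the behavior of \eqref{eq_max}, which involves the whole population. Kolliopoulos, Larsson, and Zhang \cite{KLZ} showed that the comparison is valid for the maximum all the same. We state their result informally here, and with full hypotheses as Theorem~\ref{T_main}.

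\begin{theorem}[\cite{KLZ}]\label{T_informal}
Under Assumptions~\ref{ass1} and~\ref{ass2}, if the normalized maximum of $N$ independent copies of $X_T$ has a nondegenerate limit law, then \eqref{eq_max}, with the same normalization, has the same limit law.
\end{theorem}

The proof in \cite{KLZ} partitions the time interval, expands a Girsanov density into iterated stochastic integrals on each piece, truncates, linearizes the drift, and then identifies, counts, and estimates the terms that do not vanish. Our purpose is to give a proof that needs none of these steps. Beyond the change of measure itself, it uses It\^o's formula and the inequalities of Jensen, Cauchy--Schwarz, and Gronwall. No result of \cite{KLZ} enters the proof.

The argument also gives somewhat more. First, it has a rate: the two maxima are within $O((\log N)/\sqrt N)$ in Kolmogorov distance, whether or not they have a limit law. Second, it applies to maxima at several times jointly, a question left open in \cite[Section~2]{KLZ}. Third, $B$ need only be Lipschitz in its last argument.

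We know of no other proof of the full theorem that avoids the expansion. The sequel \cite{KLZ2} extends the expansion method to the point process of extremes, and Bayraktar and Kolliopoulos \cite{BK} treat stochastic differential games by reduction to \cite{KLZ,KLZ2}. A short coupling argument of Lacker, recorded in \cite[Remark~2.9]{KLZ}, requires constant volatility and a drift that is Lipschitz in the state and in Wasserstein distance, and so leaves out rank-based models. Some systems with interaction in the volatility, to which our method does not apply, are studied in \cite{KSX}.

Several of our ingredients are borrowed. Obtaining the interacting system from the i.i.d.\ one by a change of measure is classical; see \cite{BB90,Lac18,Jab19}. Inclusion--exclusion over the particles that exceed the threshold is used in \cite{KLZ}. Lemma~\ref{L_partial} is in the spirit of the partial Girsanov transforms of Jabir, Talay, and Toma\v sevi\'c \cite{JTT18}, and the independence behind it is also exploited in \cite{Jab19,KLZ}. Lemma~\ref{L_entropy} is the relative entropy argument of Jabin and Wang \cite{JW16,JW18}, carried out on path space. The step that is new, to our knowledge, is the comparison in Lemma~\ref{L_compare}.

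After the outline below, Section~\ref{S_results} states the hypotheses and results, and Section~\ref{S_examples} illustrates them. Four lemmas are stated in Section~\ref{S_lemmas}, proved in Section~\ref{S_lemma_proofs}, and combined in Section~\ref{S_proof}. Throughout, $[N]=\{1,\ldots,N\}$ and empty products equal one.

\subsection{Outline of the proof of Theorem~\ref{T_informal}}

Let $X^1,\ldots,X^N$ be independent copies of $X$. The density that turns them into the interacting system is a product $Z=Z^1\cdots Z^N$, where $Z^i$ is an exponential martingale driven by $W^i$. The product $Z$ need not be close to one, but each factor is within about $N^{-1/2}$ of one.

Let $H_i$ be the event that $X^i_T$ exceeds a given threshold, and let $R$ be the event that no $H_i$ occurs. We want to compare $\E[Z_T\bm1_R]$ with $\P(R)$. Consider
\[
\Pi=\prod_{i=1}^N\big(Z^i_T-\bm1_{H_i}\big).
\]
Multiplying out shows that $\E[\Pi]=\P(R)$ exactly. On $R$ we have $\Pi=Z_T$. Off $R$, the ratio $\Pi/Z_T$ is a nonempty product of small numbers $1-1/Z^i_T$. Thus $\Pi$ is close to $Z_T\bm1_R$, as desired. To make this rigorous we stop as soon as some factor leaves $(1/2,3/2)$, and we use an entropy bound to check that the factors are close to one under the new measure as well.

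\section{Assumptions and main results}\label{S_results}

The hypotheses are those of \cite{KLZ}.

\begin{assumption}\label{ass1}
The functions $A,B,C,g$ are real-valued and jointly measurable, and $A$ and $C$ are bounded. The map $r\mapsto B(t,\bm x_{[0,t]},r)$ is of class $C^2$, with first and second derivatives bounded uniformly in $(t,\bm x,r)$.
\end{assumption}

\begin{assumption}\label{ass2}
Equation \eqref{eq_MV} has a weak solution $(X,W)$. Let $(X^i,W^i)$, $i\in\N$, be independent copies of it under a probability measure $\P$, and from now on write $\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_{[0,t]}}$. For some continuous function $K$, and all $p,N\in\N$, $i,j\in[N]$, and $t\ge0$,
\begin{align}
\E\big[g(t,X^i_{[0,t]},X^j_{[0,t]})^{2p}\big]&\le p!\,K(t)^p,\label{eq_mom1}\\
\E\Big[\Big(\int g(t,X^i_{[0,t]},\bm y)\,(\mu^N_t-\mu_t)(d\bm y)\Big)^{2p}\Big]&\le \frac{p!\,K(t)^p}{N^p}.\label{eq_mom2}
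\end{align}
\end{assumption}

We now construct the interacting system. Fix $T\in(0,\infty)$ and $N\in\N$; the dependence on $N$ is mostly left out of the notation. All processes are considered on $[0,T]$, and $(\Fcal_t)$ is the usual augmentation of the filtration generated by $(X^i,W^i)$, $i\in[N]$. Define
\begin{align*}
\Delta^i_t&=B\Big(t,X^i_{[0,t]},\int g(t,X^i_{[0,t]},\bm y)\,\mu^N_t(d\bm y)\Big)-B\Big(t,X^i_{[0,t]},\int g(t,X^i_{[0,t]},\bm y)\,\mu_t(d\bm y)\Big),\\
Z^i_t&=\exp\Big(\int_0^t\Delta^i_s\,dW^i_s-\frac12\int_0^t(\Delta^i_s)^2ds\Big),\qquad Z_t=\prod_{i=1}^NZ^i_t,\qquad S_t=\sum_{i=1}^N(\Delta^i_t)^2.
\end{align*}
Then $Z$ is the stochastic exponential of $M=\sum_i\int\Delta^i\,dW^i$, and $d\langle M\rangle_t=S_t\,dt$.

Let $L$ be a Lipschitz constant for $B$ in its last argument, and fix $c>0$, independent of $N$, with $c\ge L^2\max_{t\le T}K(t)$. By \eqref{eq_mom2}, $\E[(N(\Delta^i_t)^2)^p]\le p!\,c^p$ for all $p\in\N$. Consequently,
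\begin{equation}\label{eq_exp}
\E\Big[\exp\Big(\frac{N(\Delta^i_t)^2}{2c}\Big)\Big]\le2\quad\text{and}\quad\E\Big[\exp\Big(\frac{S_t}{2c}\Big)\Big]\le2,\qquad t\le T,\ i\in[N].
\end{equation}
The first bound follows by summing the exponential series. The second follows from the first by convexity, because $S_t$ is the average over $i$ of $N(\Delta^i_t)^2$.

If $0\le s<t\le T$ and $t-s\le1/c$, then Jensen's inequality gives
\[
\E\Big[\exp\Big(\frac12\int_s^tS_u\,du\Big)\Big]\le\frac1{t-s}\int_s^t\E\Big[\exp\Big(\frac{S_u}{2c}\Big)\Big]du\le2.
\]
A stochastic exponential that satisfies Novikov's condition on each interval of a deterministic partition is a martingale \cite[Corollary~3.5.14]{KS91}. Hence $d\Q^N=Z_T\,d\P$ defines a probability measure on $\Fcal_T$. By Girsanov's theorem, under $\Q^N$ the processes $X^1,\ldots,X^N$ solve \eqref{eq_particles} with the Brownian motions $W^i-\int_0^\cdot\Delta^i_s\,ds$. This is the measure considered in \cite{KLZ}, and the next statement is \cite[Theorem~2.4]{KLZ}.

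\begin{theorem}\label{T_main}
Let Assumptions~\ref{ass1} and~\ref{ass2} hold and let $T\in(0,\infty)$. Let $a^N_T,b^N_T$ be normalizing constants and $\Gamma_T$ a nondegenerate distribution function such that
\[
\lim_{N\to\infty}\P\Big(\max_{i\le N}\frac{X^i_T-b^N_T}{a^N_T}\le x\Big)=\Gamma_T(x),\qquad x\in\R.
\]
Then
\[
\lim_{N\to\infty}\Q^N\Big(\max_{i\le N}\frac{X^i_T-b^N_T}{a^N_T}\le x\Big)=\Gamma_T(x),\qquad x\in\R.
\]
\end{theorem}

All we use about the event in the theorem is that it imposes a separate condition on each particle. We therefore prove the following bound, of which Theorem~\ref{T_main} is an immediate consequence.

\begin{theorem}\label{T_product}
Let Assumptions~\ref{ass1} and~\ref{ass2} hold and let $T\in(0,\infty)$. For all $N\in\N$ and all Borel sets $\Lambda_1,\ldots,\Lambda_N\subset C([0,T])$,
\[
\Big|\Q^N\big(X^i_{[0,T]}\in\Lambda_i\text{ for all }i\in[N]\big)-\prod_{i=1}^N\mu_T(\Lambda_i)\Big|\le\varepsilon_N:=12\sqrt{\frac{cT}{N}}\,\big(e^{cT}+\log(3N)\big).
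\]
\end{theorem}

The following remarks, and the examples after them, are not needed for the proofs.

\begin{remark}[on the assumptions]\label{R_ass}
The only estimate on the model that we use is \eqref{eq_exp}. The second derivative of $B$ and the bounds on $A$ and $C$ play no role, and \eqref{eq_mom1} serves only to make the integrals of $g$ well defined.
\end{remark}

\begin{remark}[several time points]\label{R_times}
Given $T_1<\cdots<T_n\le T$ and $u_1,\ldots,u_n\in\R$, take every $\Lambda_i$ equal to $\{\bm y\colon y_{T_1}\le u_1,\ldots,y_{T_n}\le u_n\}$. It follows that the joint distribution functions of $(\max_iX^i_{T_1},\ldots,\max_iX^i_{T_n})$ under $\Q^N$ and under $\P$ differ by at most $\varepsilon_N$. Any joint limit law of the normalized i.i.d.\ maxima is thus shared by the interacting system.
\end{remark}

\begin{remark}[point processes]
Let $\phi_i\colon C([0,T])\to[0,1]$ be measurable. Applying Theorem~\ref{T_product} to $\Lambda_i=\{\phi_i>u_i\}$ and integrating over $(u_1,\ldots,u_N)\in[0,1]^N$, we see that the expectations of $\prod_i\phi_i(X^i_{[0,T]})$ under $\Q^N$ and $\P$ differ by at most $\varepsilon_N$. In particular this holds for the Laplace functional of the point process with atoms $(i/N,(X^i_T-b^N_T)/a^N_T)$. Since convergence of Laplace functionals characterizes weak convergence \cite[Proposition~3.19]{Res08}, we recover the propagation of chaos for point processes proved in \cite{KLZ2}.
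\end{remark}

\section{Examples}\label{S_examples}

We return to the two models of \cite[Section~3]{KLZ} and record what Theorem~\ref{T_product} adds.

\begin{example}[Gaussian particles]
Let $\kappa\ne0$ and $\sigma>0$, let $\nu_0$ be a nondegenerate Gaussian law, and consider
\[
dX^{i,N}_t=-\kappa\Big(X^{i,N}_t-\frac1N\sum_{j=1}^NX^{j,N}_t\Big)dt+\sigma\,dW^i_t.
\]
Here $g(t,\bm x,\bm y)=y_t$, $L=|\kappa|/\sigma$, and $X$ is an Ornstein--Uhlenbeck process. The integral in \eqref{eq_mom2} is centered Gaussian with variance $\mathrm{Var}(X_t)/N$, so \eqref{eq_exp} holds with $c=2\kappa^2\sigma^{-2}\max_{t\le T}\mathrm{Var}(X_t)$. The values of $X$ at distinct times have correlation less than one, so the normalized i.i.d.\ maxima at distinct times converge jointly to independent Gumbel variables \cite[Corollary~5.28]{Res08}. By Remark~\ref{R_times}, so do those of the interacting system.
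\end{example}

\begin{example}[Rank-based diffusions]
Let $b\in C^2([0,1])$ have Lipschitz constant $\ell>0$, and consider
\[
dX^{i,N}_t=b\Big(\frac1N\sum_{j=1}^N\bm1_{\{X^{j,N}_t\le X^{i,N}_t\}}\Big)dt+\sqrt2\,dW^i_t.
\]
Here $A=\sqrt2$, $B=b/\sqrt2$ on $[0,1]$, and $g(t,\bm x,\bm y)=\bm1_{\{y_t\le x_t\}}$. Take any weak solution of \eqref{eq_MV}, and let $V$ be the supremum distance between the distribution function of $X_t$ and the empirical distribution function of $X^1_t,\ldots,X^N_t$. The Dvoretzky--Kiefer--Wolfowitz inequality $\P(NV^2>u)\le2e^{-2u}$ \cite{Mas90} gives $\E[(NV^2)^p]\le p!$. We may thus take $K=1$ and $c=\ell^2/2$. The two maxima are then within Kolmogorov distance $\varepsilon_N$ for every initial law, stationary or not. By Remark~\ref{R_ass}, this remains true if $b$ is only Lipschitz.
\end{example}

\section{Key lemmas}\label{S_lemmas}

We keep $T$ and $N$ fixed and use the notation of Section~\ref{S_results}. Define
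\[
\tau=T\wedge\inf\Big\{t\colon\max_{i\le N}|Z^i_t-1|\ge\frac12\Big\},\qquad D=\max_{i\le N}|Z^i_\tau-1|.
\]
By continuity, every $Z^i$ stays in $[1/2,3/2]$ up to time $\tau$. In particular $Z_{\cdot\wedge\tau}$ is a martingale with mean one that is bounded and bounded away from zero. Moreover $D\le1/2$, with equality on $\{\tau<T\}$.

The first lemma says that changing the drifts of some particles leaves the law of the others intact.

\begin{lemma}[partial change of measure]\label{L_partial}
If $I\subset[N]$ and $H\in\sigma(X^i_{[0,T]}\colon i\in I)$, then
\[
\E\Big[\bm1_H\prod_{j\in[N]\setminus I}Z^j_\tau\Big]=\P(H).
\]
\end{lemma}

The second lemma is the main step. It shows that on product events, the effect of the change of measure is controlled by the largest deviation of a single factor.

\begin{lemma}[comparison on product events]\label{L_compare}
Let $H_i\in\sigma(X^i_{[0,T]})$ for $i\in[N]$, and let $R=\bigcap_{i=1}^NH_i^c$. Then
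\[
|\Q^N(R)-\P(R)|\le4\,\E[Z_\tau D].
\]
\end{lemma}

The last two lemmas are routine consequences of \eqref{eq_exp}. They control $Z_\tau$ and $D$, respectively.

\begin{lemma}[entropy bound]\label{L_entropy}
We have $\E[Z_\tau\log Z_\tau]\le e^{cT}$.
\end{lemma}

\begin{lemma}[size of the factors]\label{L_small}
With $\lambda=\frac13\sqrt{N/(cT)}$, we have $\E[e^{\lambda D}]\le3N$.
\end{lemma}

We will twice use the entropy inequality
\begin{equation}\label{eq_entropy}
\E[\xi U]\le\E[\xi\log\xi]+\log\E[e^U],
\end{equation}
where $U\ge0$, and $\xi>0$ has mean one and is bounded and bounded away from zero. It is Jensen's inequality $\E[\xi\log(e^U/\xi)]\le\log\E[e^U]$ for the probability measure $\xi\,d\P$.

\section{Proofs of the key lemmas}\label{S_lemma_proofs}

\subsection{Proof of Lemma~\ref{L_partial}}

Write $J=[N]\setminus I$ and $\Gcal_t=\Fcal_t\vee\sigma(X^i_{[0,T]}\colon i\in I)$. The pairs $(X^j,W^j)$, $j\in J$, are independent of the pairs $(X^i,W^i)$, $i\in I$, so $(W^j)_{j\in J}$ is still a Brownian motion in the filtration $(\Gcal_t)$. For $j\in J$ the integral $\int\Delta^j\,dW^j$ is the same in both filtrations, as one sees by approximating $\Delta^j$ in $L^2(dt\otimes d\P)$ by simple $(\Fcal_t)$-adapted processes. Therefore $\prod_{j\in J}Z^j$, being the stochastic exponential of $\sum_{j\in J}\int\Delta^j\,dW^j$, is a $(\Gcal_t)$-local martingale starting from one. When stopped at $\tau$ it is bounded, and hence a martingale. Since $H\in\Gcal_0$, the lemma follows. \qed

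\subsection{Proof of Lemma~\ref{L_compare}}

Let $\Pi=\prod_{i=1}^N(Z^i_\tau-\bm1_{H_i})$. Multiplying out, and then using Lemma~\ref{L_partial} and inclusion--exclusion, we get
\begin{equation}\label{eq_identity}
\E[\Pi]=\sum_{I\subset[N]}(-1)^{|I|}\,\E\Big[\prod_{i\in I}\bm1_{H_i}\prod_{j\in[N]\setminus I}Z^j_\tau\Big]=\sum_{I\subset[N]}(-1)^{|I|}\,\P\Big(\bigcap_{i\in I}H_i\Big)=\P(R).
\end{equation}
On the other hand,
\[
\Pi=Z_\tau\prod_{i\colon H_i\text{ occurs}}\frac{Z^i_\tau-1}{Z^i_\tau}.
\]
On $R$ the last product is empty. Off $R$ it has at least one factor, and each factor has absolute value at most $2D\le1$. Thus $|\Pi-Z_\tau\bm1_R|\le2Z_\tau D$, and \eqref{eq_identity} yields
\begin{equation}\label{eq_stopped}
\big|\E[Z_\tau\bm1_R]-\P(R)\big|\le2\,\E[Z_\tau D].
\end{equation}

It remains to remove the stopping. The probability measures $Z_T\,d\P$ and $Z_\tau\,d\P$ agree on subsets of $\{\tau=T\}$. They therefore give the same mass to $\{\tau<T\}$, and on any event they differ by at most that mass. As $\bm1_{\{\tau<T\}}\le2D$, we obtain
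\[
\big|\Q^N(R)-\E[Z_\tau\bm1_R]\big|\le\E[Z_\tau\bm1_{\{\tau<T\}}]\le2\,\E[Z_\tau D].
\]
Adding this to \eqref{eq_stopped} proves the lemma. \qed

\subsection{Proof of Lemma~\ref{L_entropy}}

Let $h(t)=\E[Z_{t\wedge\tau}\log Z_{t\wedge\tau}]$, a bounded function on $[0,T]$. By It\^o's formula,
\[
d(Z_t\log Z_t)=(1+\log Z_t)Z_t\,dM_t+\tfrac12Z_tS_t\,dt.
\]
The stochastic integral stopped at $\tau$ has mean zero, since its integrand is bounded and $\E[\langle M\rangle_T]\le cT$. Applying \eqref{eq_entropy} with $\xi=Z_{s\wedge\tau}$ and $U=S_s/(2c)$, and then \eqref{eq_exp}, we find
\[
h(t)\le\frac12\int_0^t\E[Z_{s\wedge\tau}S_s]\,ds\le c\int_0^t\big(h(s)+\log2\big)\,ds.
\]
Gronwall's inequality gives $h(T)+\log2\le e^{cT}\log2$, and so $h(T)\le e^{cT}$. \qed

\subsection{Proof of Lemma~\ref{L_small}}

Let $Y$ be one of the $2N$ martingales $\pm\lambda(Z^i_{\cdot\wedge\tau}-1)$, $i\in[N]$. Since $dZ^i_t=Z^i_t\Delta^i_t\,dW^i_t$ and $Z^i\le3/2$ up to time $\tau$,
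\[
2\langle Y\rangle_T\le\frac92\lambda^2\int_0^T(\Delta^i_t)^2dt=\frac1T\int_0^T\frac{N(\Delta^i_t)^2}{2c}\,dt.
\]
Hence $\E[e^{2\langle Y\rangle_T}]\le2$ by Jensen's inequality and \eqref{eq_exp}. The process $e^{2Y-2\langle Y\rangle}$ is a positive local martingale starting from one, so its mean is at most one. The Cauchy--Schwarz inequality now gives
\[
\E[e^{Y_T}]\le\E\big[e^{2Y_T-2\langle Y\rangle_T}\big]^{1/2}\,\E\big[e^{2\langle Y\rangle_T}\big]^{1/2}\le\sqrt2.
\]
Because $\lambda D$ is the largest of the $2N$ variables $Y_T$, we conclude that $\E[e^{\lambda D}]\le2\sqrt2\,N\le3N$. \qed

\section{Proof of Theorems~\ref{T_main} and~\ref{T_product}}\label{S_proof}

Let $H_i=\{X^i_{[0,T]}\notin\Lambda_i\}$ and $R=\bigcap_iH_i^c$, so that $\P(R)=\prod_i\mu_T(\Lambda_i)$. We apply Lemma~\ref{L_compare}, then \eqref{eq_entropy} with $\xi=Z_\tau$ and $U=\lambda D$, and finally Lemmas~\ref{L_entropy} and~\ref{L_small}:
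\[
|\Q^N(R)-\P(R)|\le4\,\E[Z_\tau D]\le\frac4\lambda\Big(\E[Z_\tau\log Z_\tau]+\log\E[e^{\lambda D}]\Big)\le\frac4\lambda\big(e^{cT}+\log(3N)\big)=\varepsilon_N.
\]
This is Theorem~\ref{T_product}. For $x\in\R$, the choice $\Lambda_i=\{\bm y\colon(y_T-b^N_T)/a^N_T\le x\}$ gives
\[
\Big|\Q^N\Big(\max_{i\le N}\frac{X^i_T-b^N_T}{a^N_T}\le x\Big)-\P\Big(\max_{i\le N}\frac{X^i_T-b^N_T}{a^N_T}\le x\Big)\Big|\le\varepsilon_N.
\]
Since $c$ does not depend on $N$, we have $\varepsilon_N\to0$, and Theorem~\ref{T_main} follows. \qed

\end{document}
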